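\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand\defn[1]{\textbf{\textit{\boldmath #1}}}
\newcommand\HH{\mathsf{H}}
\newcommand\PP{\mathsf{P}}

\title{Computational Complexity of HP Folding \\ in the Triangular and Honeycomb Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hydrophobic--Polar (HP) model treats a protein as a string of Hs and Ps,
to be laid along a self-avoiding lattice walk with as many H--H contacts as possible.
This problem has been known since 1998 to be NP-complete in the square and cubic lattices.
Its complexity has remained open in the triangular lattice, which was proposed as a more
realistic setting, and in the honeycomb lattice.
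We prove that it is NP-complete in both.

Hardness holds even when the desired shape is known in advance.
In each of the three regular lattices of the plane, we prove it NP-complete to decide
whether a string has a perfect folding, in which the Hs exactly fill a regular hexagon
(triangular and honeycomb lattices) or a square (square lattice).
The reduction uses counting to pull one part of the chain taut, although all joints are free,
and this part then serves as a frame for the rest.
\end{abstract}

\section{Introduction}

This paper determines the complexity of HP protein folding in the two regular planar lattices
where it was unknown. In the \defn{HP model} of Dill \cite{Dill}, a protein is a string over
$\{\HH,\PP\}$. The task is to assign a lattice site to each letter so that
\begin{enumerate}
\item consecutive letters occupy adjacent sites;
\item no site is used twice; and
\item as many pairs of nonconsecutive Hs as possible occupy adjacent sites.
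\end{enumerate}
The problem is NP-complete in the 3D cubic lattice \cite{BL} and in the 2D square lattice \cite{CGPPY}.
Both lattices are bipartite, so two letters at even distance in the string can never touch.
Agarwala et al.\ \cite{Agarwala} proposed the triangular lattice to remove this artifact, and gave a
$6/11$-approximation there. Approximation algorithms are also known for the honeycomb lattice
\cite{JZ}; see \cite{IL} for a survey.
The hardness results of Hart and Istrail for general lattices \cite{HI} use larger alphabets.
Whether the HP model itself is NP-hard in the triangular and other nonsquare lattices is noted as open in,
for example, \cite[Section~1.4]{Davis}, and we know of no later resolution.

We prove that HP folding is NP-complete in the triangular and honeycomb lattices.
This follows from a stronger statement: it is NP-complete to decide whether the Hs can
exactly fill a given most compact shape, which we call a \defn{perfect folding}.
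Berger and Leighton \cite{BL} proved the corresponding statement for the cube.
Our proof also covers the square lattice, where the earlier reduction \cite{CGPPY} does not use compact shapes
and hardness of perfect folding appears to be new as well.

Part of our construction resembles the frame gadget of Demaine, Ito, Lynch, and Uehara \cite{DILU}.
Working with fixed-angle chains, they pin the two ends of a subchain, force its shape by a global count,
and trap the remaining gadgets inside it. Our frame has no fixed angles.
Two short runs of Hs can lie only at corners, and the subchain between them is barely long enough to reach.
This subchain must therefore stretch along one side of the compact shape, which it divides into bins.
The triangular lattice needs an extra idea, because there a short run fits anywhere on the boundary.
We pin it by exactly filling the two outermost layers.

We use three ideas from past work.
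Forcing a compact core and packing bins along its boundary is due to Berger and Leighton \cite{BL};
Kjos-Hanssen \cite{KH} also uses forced hexagonal cores, to prove a nonmonotonicity result.
Reaching objects in an arbitrary order by a curve that detours around those already visited appears in the work of
Pach and Wenger \cite{PW} and in the snake cube reductions of the MIT Hardness Group \cite{MIT}.
Finally, the isoperimetric inequalities that we need are classical \cite{HHa,Harper}.

\section{Preliminaries}

\subsection{Lattices and Foldings}

We give all three lattices the vertex set $\mathbb Z^2$, whose elements are \defn{sites}.
Site $(x,y)$ lies in \defn{row} $y$, and is drawn at height $y$ and at an \defn{abscissa} $\xi$.
\begin{itemize}
\item The \defn{square lattice} joins sites at distance $1$. Here $\xi=x$.
\item The \defn{honeycomb lattice} is the square lattice without the edges from $(x,y)$ to $(x,y+1)$
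  for which $x+y$ is even. Again $\xi=x$.
\item In the \defn{triangular lattice}, $\xi=x+o_y$, where $o_y=0$ for even $y$, $o_1=-\frac12$, and
  $o_y=\frac12$ for all other odd $y$. Two sites are adjacent if they are consecutive in a row, or lie in
  consecutive rows and have abscissae differing by $\frac12$.
  This graph contains every edge of the square lattice.
\end{itemize}
These are straight-line plane drawings of the usual graphs.
In each of them, an edge changes $\xi$ by at most $1$, and an edge between two rows changes $\xi$ by at most $\frac12$.

We view a string as a chain whose vertices are its letters.
A \defn{folding} maps the chain to a self-avoiding walk.
An \defn{H--H contact} is a pair of nonconsecutive H vertices at adjacent sites.
The \defn{HP optimal folding problem} asks, given a string and an integer, whether some folding has at least
that many H--H contacts.
A \defn{run} is a maximal substring of equal letters.
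An \defn{end} is the first or last vertex of an H run, so a run of length $1$ has one end.

\subsection{Compact Cores}

Let $\rho\ge10$ be an integer, even in the honeycomb case.
The \defn{core} $K$ consists of the sites in rows $0\le y\le\tau$ that satisfy the following bounds,
where $\mu=\min\{y,\tau-y\}$.
\begin{center}
\begin{tabular}{lccc}
 & square & triangular & honeycomb\\ \hline
top row $\tau$ & $\rho$ & $2\rho$ & $\rho+1$\\
bounds & $0\le\xi\le\rho$ & $-\mu/2\le\xi\le\rho+\mu/2$ & $-1-\mu\le\xi\le\rho+1+\mu$\\
$|K|$ & $(\rho+1)^2$ & $3\rho^2+3\rho+1$ & $6k^2$
\end{tabular}
\end{center}
Here and below, $k=\rho/2+1$. In the regular drawing of its lattice, $K$ is a square or a regular hexagon.
In particular, if we regard honeycomb sites as the tiles of the triangular tiling, then $K$ is a hexagon of side $k$.
Let $\partial A$ be the set of edges leaving a set $A$ of sites.
We include a proof of the following known fact because we need its equality case.

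\begin{lemma}\label{lem:iso}
If $|A|=|K|$, then $|\partial A|\ge|\partial K|$, with equality only if $A$ is the image of $K$ under a lattice symmetry.
\end{lemma}

\begin{proof}
In the square lattice, suppose $A$ meets $a$ rows and $b$ vertical lines.
Then $|\partial A|\ge2(a+b)\ge4\sqrt{ab}\ge4\sqrt{|A|}$, with equality exactly when $A$ is a square.

For the other lattices, we use that for real numbers $t,w_1,w_2,w_3$ with $q=w_1+w_2+w_3$,
\begin{equation}\label{eq:iso}
t^2-\sum_i(t-w_i)^2\le t^2-\tfrac13(3t-q)^2=\tfrac16q^2-2(t-\tfrac12q)^2\le\tfrac16q^2,
\end{equation}
with equality exactly when $w_i=q/3$ and $t=q/2$. First let $A$ be any finite connected set.

In the triangular lattice, suppose $A$ meets $w_1,w_2,w_3$ lattice lines in the three directions.
Then $|\partial A|\ge2q$.
Let the smallest upward lattice triangle containing $A$ have $T$ sites per side.
The set $A$ avoids three corner triangles with $T-w_i$ sites per side, and these are disjoint because $A$ touches every side.
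Applying \eqref{eq:iso} with $t=T+\frac12$ gives
\[
2|A|\le T(T+1)-\sum_i(T-w_i)(T-w_i+1)\le\tfrac16q^2+\tfrac12 .
\]
Thus $|\partial A|\ge2\sqrt{12|A|-3}$.

In the honeycomb lattice, regard $A$ as a union of triangular tiles meeting $w_1,w_2,w_3$ strips of tiles in the three directions.
Each of these strips contains two edges of $\partial A$, and each edge lies in two strips, so $|\partial A|\ge q$.
If the smallest enclosing upward triangle has side $T$, then removing its corners as above gives
$|A|\le T^2-\sum_i(T-w_i)^2\le q^2/6$. Thus $|\partial A|\ge\sqrt{6|A|}$.

In both cases $K$ attains the bound, and equality forces a regular hexagon.
Both bounds are strictly subadditive in $|A|$, so a disconnected set exceeds them.
\end{proof}

Given $\rho$ and a string with exactly $|K|$ Hs, the \defn{perfect HP folding problem} asks whether
some folding places the Hs on $K$. We call such a folding \defn{perfect}.

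Let $\Gamma$ be the boundary cycle of $K$. The closed disk bounded by $\Gamma$ contains exactly the sites of $K$.
A \defn{port} is a site of $K$ with a neighbor outside $K$.
If the string begins and ends with P, then in a perfect folding every end lies at a port.
In the square and triangular lattices, the ports are the $2\rho+2\tau$ sites of $\Gamma$, and
adjacent ports are consecutive on $\Gamma$.
In the honeycomb lattice, ports and nonports alternate along $\Gamma$, except that two ports are adjacent at each of the
six corners; moreover, both edges of $K$ at a port belong to $\Gamma$.

\subsection{3-Partition}

In \defn{3-Partition}, we are given positive integers $a_1,\dots,a_n$ and $B$, where $n=3m$, $\sum_ia_i=mB$, and $a_i\le B$.
The question is whether the indices can be split into $m$ triples, each with sum $B$.
This problem is NP-complete even when the numbers are written in unary \cite{GJ}.
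By replacing $a_i$ with $a_i+4B$ and $B$ with $13B$, we may assume that
\[
0.3B\le a_i\le0.4B .
\]
Then any subset with sum $B$ is a triple.
We also assume that $n$ exceeds a sufficiently large absolute constant, as smaller instances can be solved directly.
All constants hidden by $O(\cdot)$ are absolute; in particular, they do not depend on $B$.

\section{Perfect HP Folding in Every Regular Planar Lattice is NP-complete}

\begin{theorem}\label{th:perfect}
Perfect HP folding is NP-complete in each of the square, triangular, and honeycomb lattices.
\end{theorem}

A folding is a certificate, so the problem is in NP. We reduce from 3-Partition.

In the intended folding, the core consists of a left wing, a right wing, and between them a sequence of
full-height blocks that can be placed in any order.
The chain first fills the left wing. It then runs along the bottom of the core as a frame of $m$ arches, and fills the right wing.
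The rest of the chain places one item for each $a_i$, taking up space under an arch in proportion to $a_i$.
To get from one item to the next, it wraps around items that it has already placed.
Along the other sides of the core, the chain leaves by P runs that are too long to fit under an arch.
These runs use up the ports outside the arches, which forces the items under the arches.

We use the following constants and strings.
\begin{center}
\begin{tabular}{lccc}
 & square & triangular & honeycomb\\ \hline
column width $g$ & 1 & 1 & 2\\
cell width $c$ & 2 & 2 & 6\\
position $x_0$ of the first block & 1 & 1 & 4\\
unit $U$ & $\HH^2$ & $\HH^4$ & $\HH^3$\\
links $E$, $E'$ & $\PP^2$, $\PP^2$ & $\PP^2$, $\PP^2$ & $\PP^5$, $\PP^3$
\end{tabular}
\end{center}
Set $M=n^5$, $\omega=cMB$, and $N=2n^2+2n$. The size of the core is given by
\begin{equation}\label{eq:rho}
\rho=x_0+g(2n+2N)+c(mMB+m+1)=m\omega+O(n^2).
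\end{equation}
Thus $\rho$ is odd in the square and triangular lattices, and even in the honeycomb lattice.
A P run is \defn{heavy} if it has at least $\rho^2$ vertices.
To \defn{sweep} a sequence of rows is to traverse them one after another in alternating directions.
In the triangular lattice, the intended folding uses only edges of the square lattice.

\subsection{Column and Cell Gadgets}

A \defn{block} of width $w$ covers the sites with $a\le x<a+w$ and $0\le y\le\tau$ by H runs.
In the honeycomb lattice, $a$ is always even.
The ends of these runs lie in row $0$ or row $\tau$, and we call them \defn{bottom} or \defn{top terminals}.
There are two types of block; see Figure~\ref{fig:blocks}.

A \defn{column} has width $g$. It is a single run $C=\HH^{g(\tau+1)}$, sweeping the block from $(a,0)$ to $(a,\tau)$.

A \defn{cell} has width $c$ and consists of two runs: a \defn{unit} $U$ with two bottom terminals, and a
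\defn{sling} $S=\HH^{c(\tau+1)-|U|}$ with two top terminals.
In the square lattice, the unit is $(a,0),(a+1,0)$.
In the triangular lattice, it is $(a,0),(a,1),(a+1,1),(a+1,0)$.
In both, the sling descends from $(a,\tau)$ to just above the unit, steps right, and climbs to $(a+1,\tau)$.
In the honeycomb lattice, the unit is $(a,0),(a+1,0),(a+2,0)$.
The sling sweeps $a\le x\le a+3$ from $(a,\tau)$ down to $(a+3,1)$, visits $(a+3,0),(a+4,0),(a+5,0)$,
and sweeps $a+4\le x\le a+5$ from $(a+5,1)$ up to $(a+4,\tau)$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.5,thick]
\draw (0,-.6)--(0,0)--(1,0)--(1,-.6);
\draw (0,3.6)--(0,1)--(1,1)--(1,3.6);
\draw (3,-.6)--(3,1)--(4,1)--(4,-.6);
\draw (3,3.6)--(3,2)--(4,2)--(4,3.6);
\draw (6,-.6)--(6,0)--(7,0)--(7,1)--(6,1)--(6,2)--(7,2)--(7,3)--(6,3)--(6,3.6);
\draw (9,-.6)--(9,0)--(11,0)--(11,-.6);
\draw (9,3.6)--(9,3)--(12,3)--(12,2)--(9,2)--(9,1)--(12,1)--(12,0)--(14,0)
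  --(14,1)--(13,1)--(13,2)--(14,2)--(14,3)--(13,3)--(13,3.6);
\foreach \x in {0,1,3,4,6,7,9,10,11,12,13,14}
  \foreach \y in {0,1,2,3} \fill (\x,\y) circle (0.13);
\end{tikzpicture}
\caption{From left to right: a square cell, a triangular cell, a honeycomb column, and a honeycomb cell,
drawn in coordinates $(x,y)$ with only four rows.}
\label{fig:blocks}
\end{figure}

By \eqref{eq:rho}, any ordering of $2n+2N$ columns and $mMB+m+1$ cells exactly covers the part of $K$ with $x_0\le x<\rho$.
In the square and triangular lattices, every $x$ in this range then has one top and one bottom terminal.
In the honeycomb lattice, every terminal has even $x$.

\subsection{Wing Gadgets}

The \defn{wings} cover the rest of $K$. We define each as a lattice path, and obtain its string by writing
H at the sites in $K$ and P at the other sites.

The \defn{right wing} $R$ starts at $(\rho,0)$, heading right.
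It sweeps rows $0,1,2,\dots$ between $x=\rho$ and $x=2\rho^2+1$, and stops on reaching $(\rho,\tau)$.

In the square and triangular lattices, the \defn{left wing} $L$ starts at $(0,\tau+1)$ and steps down to $(0,\tau)$.
Heading left, it sweeps rows $\tau,\tau-1,\dots$ between $x=0$ and $x=-2\rho^2$, and stops on reaching $(0,0)$.

In the honeycomb lattice, $L$ starts at $(-2\rho^2,2)$ and proceeds as follows.
\begin{enumerate}
\item Sweep rows $2,3,\dots$ between $x=-2\rho^2$ and $x=1$, until reaching $(-2,\tau)$.
\item Step up, go right to $(2,\tau+1)$, and step down.
\item Sweep $2\le x\le3$ from $(2,\tau)$ down to $(3,1)$, and then visit $(3,0),(2,0),(1,0),(1,1)$.
\item Go left to $(-2\rho^2-1,1)$, step down, and go right to $(0,0)$.
\end{enumerate}

We count $(0,0)$ and $(\rho,0)$ as bottom terminals and $(\rho,\tau)$ as a top terminal.
In each wing, all but $O(1)$ rows of $K$ have as their outermost site an end that is next to a heavy run in the chain.

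The last H run of $L$ is the \defn{left pin}, and the first H run of $R$ is the \defn{right pin}.
Their lengths are $1$ and $1$ in the square lattice, $2$ and $1$ in the triangular lattice, and $2$ and $2$ in the honeycomb lattice.

In the triangular lattice we need an exact count. Each wing has one end in every row $0,\dots,\tau$.
Besides the pins, the wings have a run of length $1$ at $(0,\tau)$ and a run of length $2$ at $(\rho,\tau-1),(\rho,\tau)$.
Every other H run of a wing covers at least two sites in each of two rows, so it has length at least $4$.

\subsection{Arc Gadget}

Terminals are joined by P runs outside the core.
The \defn{leg} of a bottom terminal $(x,0)$ is the path going straight down from it, except in the honeycomb lattice,
where it is $(x,-1),(x+1,-1),(x+1,-2),(x,-2),(x,-3),\dots$.

Consider bottom terminals $(x,0)$ and $(x+d,0)$, where $d>0$, and an integer $h\ge1$.
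The \defn{arc} of \defn{span} $d$ and \defn{depth} $h$ follows the first leg until it reaches row $-h$,
takes $d$ steps right, and climbs the second leg.
We can lengthen it by adding \defn{teeth}.
Number the sites of its horizontal part $0,\dots,d$.
For any $i\ge0$ with $4i+4\le d$, we may replace site $4i+2$ by the three sites directly below sites $4i+1,4i+2,4i+3$.
This is valid in the honeycomb lattice because site $0$ has an upward edge, so the odd-numbered sites have downward edges.
Not counting its terminals, an arc with $t$ teeth has
\begin{equation}\label{eq:arc}
2g(h-1)+d+1+2t
\end{equation}
sites, and every $t$ with $0\le t\le\lfloor d/4\rfloor$ is possible.
Arcs between top terminals are the mirror images of these under $y\mapsto\tau-y$,
which is a symmetry of the square and honeycomb lattices.

\begin{claim}\label{claim:arc}
Two arcs on the same side of the core, with four distinct terminals, are disjoint if their intervals of $x$ coordinates
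between terminals are disjoint, or if these intervals are nested and the outer arc is deeper by at least $2$.
\end{claim}

\begin{proof}
Consider bottom arcs. The arc above stays in rows $-1,\dots,-h-1$, and its first coordinate stays in $[x,x+d+g-1]$.
In rows $-1,\dots,-h+1$ it consists only of its two legs, each of width $g$.
Distinct terminals are at least $g$ apart, and both cases follow.
\end{proof}

\subsection{Frame, Item, and Wrap Gadgets}

Choose integers $\alpha\in[\omega+n^3,\,\omega+n^3+1]$ and $\lambda\in[0.42\omega,\,0.42\omega+2]$,
both odd in the honeycomb lattice and both even otherwise.
The symbol $*$ stands for a heavy run whose length we fix in the next subsection. Define
\begin{align*}
F&=E\,U\,(\PP^\alpha U)^m\,E &&\text{(the \defn{frame} gadget)},\\
I_i&=({*}\,S)^{Ma_i}\,{*}\,C\,(E\,U)^{Ma_i}\,E'\,C &&\text{(the \defn{item} gadget for $a_i$)},\\
Y&={*}\,C\,\PP^\lambda\,C &&\text{(the \defn{wrap} gadget)}.
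\end{align*}
We call the $m+1$ units of $F$ \defn{separators}, numbered $0,\dots,m$, and its $m$ runs $\PP^\alpha$ \defn{arches},
numbered $1,\dots,m$.

An item is meant to fill a column, then $Ma_i$ cells, then another column, placed side by side.
It passes through the slings from left to right, descends the right column, passes through the units from right to left,
and climbs the left column.
Its links $E$ and $E'$, like the two links of the frame, are arcs of depth $1$ without teeth.
A wrap is meant to descend on one side of an item, pass beneath it, and climb on the other side.

\subsection{Putting Gadgets Together}

The reduction outputs $\rho$ and the string
\[
\sigma=L\;F\;R\;\bigl(I_1Y^{2n}\bigr)\bigl(I_2Y^{2n}\bigr)\cdots\bigl(I_nY^{2n}\bigr)\;Y^n\;{*}\,S\,\bigl(Y^3\,{*}\,S\bigr)^m\;\PP .
\]
We replace the $j$th star \emph{from the end} by $\PP^{4\rho^2j}$, or in the honeycomb lattice by $\PP^{4\rho^2j+3}$.
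There are $2n^2+n+3m=N$ wraps. Hence $\sigma$ has $2n+2N$ columns, $mMB+m+1$ units, and as many slings,
for a total of exactly $|K|$ Hs.
There are $O(\rho)$ stars, so $|\sigma|=O(\rho^4)$, and $\sigma$ can be computed in polynomial time.

\begin{claim}\label{claim:yes}
If the 3-Partition instance has a solution, then $\sigma$ has a perfect folding.
\end{claim}

\begin{proof}
Fold the wings as in their definition. We first choose the order of the blocks, and then draw the arcs.

\emph{Ordering the blocks.}
We read the part of $\sigma$ after $R$ and insert blocks into a left-to-right list; coordinates are assigned once the list is complete.
A \defn{pile} consists of the blocks of one item and the columns that wraps have added on its two sides.
With $p$ piles in the list, number the \defn{gaps} around them $0,\dots,p$ from the left.
One gap is \defn{current}, and the chain is always at a top terminal bordering that gap.
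Initially the list is empty, the current gap is $0$, and the chain is at $(\rho,\tau)$.
\begin{itemize}
\item For an item, insert its blocks in the current gap as a new pile and traverse them as intended.
  The chain finishes at the top of the left column. The gap to the left of the new pile becomes current,
  so the number of the current gap is unchanged.
\item For a wrap, choose either pile bordering the current gap and add one column immediately on each side of it.
  The chain descends the new column in the current gap, passes beneath the pile, and climbs the other new column.
  The number of the current gap changes by $\pm1$, as we choose.
\end{itemize}

We insert every item in an even gap, while keeping the piles of each solution triple consecutive.
The first item of a triple goes in gap $0$.
A later item goes in a gap bordering a pile of its triple. There are at least two consecutive such gaps, so one of them is even.
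After each item, $2n$ wraps lead to any desired even gap: walk there in an even number of steps, at most $n$,
and spend the remaining steps going back and forth.

After the last item, we use its $2n$ wraps to reach gap $0$, and use $Y^n$ to reach gap $n$.
For each of the remaining $m+1$ slings, insert a cell in the current gap, belonging to no pile, and traverse its sling from right to left.
Each intervening $Y^3$ moves left past three piles.
The final list consists of these $m+1$ cells, with the three piles of one solution triple between each consecutive pair.
The frame uses the units of these cells as its separators, from left to right.
The last H of the chain is at the leftmost top terminal $(x_0,\tau)$, and we put the final P directly above it.

\emph{Top arcs.}
The stars pair up all other top terminals.
Each star either joins consecutive top terminals within a new item, or leads from a terminal bordering the current gap
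to a block just inserted in that gap.
In both cases, no terminal of an earlier star lies between its two terminals.
It follows that the intervals of any two stars are disjoint or nested, and that in the nested case the outer star is the earlier one.

In the square and triangular lattices, the terminals strictly inside the interval of a star are paired with each other,
so its span $d$ is odd. Its length is even, so by \eqref{eq:arc} it can be drawn as an arc without teeth.
In the honeycomb lattice, $d$ is even and the length is $3$ modulo $4$.
We use no tooth if $d\equiv2\pmod4$ and one tooth if $d\equiv0\pmod4$.
In every case, $d\le\rho$ and \eqref{eq:arc} determines a positive integer depth.
An earlier star is longer than a later one by at least $4\rho^2$, so it is deeper by at least $2$.
By Claim~\ref{claim:arc}, the top arcs are disjoint.

\emph{Bottom arcs.}
Give links depth $1$, the $s$th wrap around each pile depth $2s+1$, and arches depth $2N+3$.
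These arcs satisfy the hypothesis of Claim~\ref{claim:arc}, and all depths are $O(n^2)$.
It remains to obtain the lengths $\lambda$ and $\alpha$ by adding teeth.
In the honeycomb lattice all spans are even.
In the other lattices every pile has even width, so wraps and arches have odd span.
Thus the parities agree with \eqref{eq:arc}.

A wrap around item $i$ has span $d=cMa_i+O(n^2)$, with $0.3\omega\le d\le0.4\omega+O(n^2)$.
Its teeth must supply between $0.02\omega-O(n^2)$ and $0.12\omega+1$ sites.
An arch covers three piles whose numbers sum to $B$, so it has span $\omega\le d\le\omega+O(n^2)$.
Its teeth must supply between $n^3-O(n^2)$ and $n^3$ sites.
In both cases the amount lies between $0$ and $2\lfloor d/4\rfloor$, as required.

Finally, top arcs lie above row $\tau$ and to the right of $x=x_0$, while bottom arcs lie below row $0$.
The wings stay in rows $0,\dots,\tau$, apart from sites of row $\tau+1$ with $x<x_0$.
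So the walk is self-avoiding, and its Hs cover $K$.
\end{proof}

\subsection{Correctness}

For the converse, fix an arbitrary perfect folding of $\sigma$.
We make no assumption on the shapes taken by the columns, slings, wraps, or wings.

We begin with the extra structure needed in the triangular lattice.
Let $\Gamma'$ be the boundary cycle of $K\setminus\Gamma$, which has $6\rho-6$ sites.
Each noncorner site of $\Gamma'$ has two consecutive neighbors on $\Gamma$.
Each corner of $\Gamma'$ has three, namely a corner of $\Gamma$ and the two sites beside it.
Call an H run \defn{short} if it has length at most $2$.

\begin{claim}\label{claim:match}
In the triangular lattice, the chain edges between $\Gamma$ and $\Gamma'$ form a matching that covers $\Gamma'$.
The unmatched sites of $\Gamma$ are those of the short runs.
Moreover, we can label $\Gamma$ cyclically by $u_i$, for $i$ modulo $6\rho$, so that $u_0$ is a corner,
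the left pin is $\{u_{-1},u_0\}$, and the right pin is some $u_i$ with $\rho\le|i|\le3\rho$.
\end{claim}

\begin{proof}
The two wings have $2(2\rho+1)$ ends and the blocks have $2(\rho-1)$.
These $6\rho$ ends must fill $\Gamma$.
Six of them belong to short runs, and the other $6\rho-6$ belong to runs of length at least $4$.
For each of the latter ends, take its neighbor within its run.
These neighbors are distinct and are not ends, so they lie on $\Gamma'$, and by their number they fill it.
This gives the matching.

The left pin occupies two consecutive unmatched sites of $\Gamma$.
Their common neighbor on $\Gamma'$ is matched to a third site, so it is a corner of $\Gamma'$.
Hence we can label the pin $\{u_{-1},u_0\}$ with $u_0$ a corner, and this common neighbor is matched to $u_1$.
For $i=1,\dots,\rho-2$, there is a site of $\Gamma'$ whose only neighbors on $\Gamma$ are $u_i$ and $u_{i+1}$.
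By induction, it is matched to $u_{i+1}$.
In the other direction, $u_{-1}$ is unmatched, so the same induction shows that $u_{-2},\dots,u_{-(\rho-1)}$ are matched.
The right pin is unmatched, so it is none of these sites.
\end{proof}

From now on we treat all three lattices.
Let $v_0,\dots,v_f$ be the subchain from the last vertex of $L$, through the frame gadget, to the first vertex of $R$.

\begin{claim}\label{claim:taut}
After applying a lattice symmetry that preserves $K$, every $v_i$ has abscissa $i+O(n^4)$ and lies within $O(n^4)$ rows of row $0$.
\end{claim}

\begin{proof}
We have $f=m\alpha+O(m)\le\rho+O(n^4)$, which is less than $1.5\rho$.
We first show that $v_0$ and $v_f$ are near consecutive corners.

In the square lattice, each pin has two neighbors outside $K$, so it is a corner. Opposite corners are at distance $2\rho$.
In the honeycomb lattice, each pin is a pair of adjacent ports, so it is at a corner.
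Up to symmetry, two nonconsecutive corners lie in rows $0$ and $\tau$.
Their distance is then at least $2\tau-1$, because a path cannot use two vertical edges in succession.
So in both lattices the pins are at consecutive corners.
In the triangular lattice, use the labels of Claim~\ref{claim:match}.
The distance from $u_0$ to $v_f=u_i$ is $\min\{|i|,2\rho\}$, and this is at most $f+1$.
Hence $|i|=\rho+O(n^4)$.

After a symmetry, we may thus assume that $v_0$ is within distance $O(1)$ of $(0,0)$, and $v_f$ is within distance $O(n^4)$ of $(\rho,0)$.
Each of the $f$ edges increases $\xi$ by at most $1$, and the total increase is at least $f-O(n^4)$.
So the total shortfall is $O(n^4)$, which gives the abscissae.
Each change of row contributes at least $\frac12$ to the shortfall, which gives the rows.
\end{proof}

By Claim~\ref{claim:taut}, there is an integer $\delta=O(n^4)$ such that the frame lies in the rectangle
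\[
Z=[-2\delta,\rho+2\delta]\times[-\delta,\delta].
\]
Because $\rho\ge n^5$, this rectangle misses the center of $K$ and contains fewer than $\rho^2$ sites.
The part of $\Gamma$ in $Z$ is a path, made of row $0$ of $K$ and $O(n^4)$ further sites near the two bottom corners.

Let arch $j$ join the end $p_j$ of separator $j-1$ to the end $q_j$ of separator $j$.
The \defn{window} $W_j$ is the set of sites strictly between $p_j$ and $q_j$ on this path.
By Claim~\ref{claim:taut}, the abscissae of $p_j$ and $q_j$ are $(j-1)\omega+O(n^4)$ and $j\omega+O(n^4)$. Thus
\begin{equation}\label{eq:window}
|W_j|=\omega+O(n^4).
\end{equation}
Separators $1,\dots,m-1$ are far from the corners, so their ends lie in row $0$.
Because $q_j$ and $p_{j+1}$ are at distance at most $3$, the windows together contain all but $O(n^4)$ sites of $K$ in row $0$.

\begin{claim}\label{claim:trap}
No end in a window is next to a heavy run in the chain.
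If some unit of an item has an end in $W_j$, then all units of that item have both ends in $W_j$.
\end{claim}

\begin{proof}
Arch $j$ and the path through $W_j$ form a simple closed curve within $Z$.
The arch lies outside the disk bounded by $\Gamma$, so the plane graph formed by $\Gamma$ and the arch has three faces.
One is the interior of the disk. Another, the \defn{pocket}, is bounded by our closed curve.
The disk contains points outside $Z$, so the pocket is the bounded side of the curve, and therefore lies in $Z$.

A P run attached to an end in $W_j$ starts in the pocket, and by planarity it stays there.
So it is not heavy. If it is attached to a second end, that end is on the boundary of the pocket.
This second end is not $p_j$ or $q_j$, whose only adjacent P run is the arch, so it lies in $W_j$.

Consecutive units of an item are joined by P runs.
It therefore remains to show that a unit of an item with one end in $W_j$ has its other end there too.
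It suffices to find a subpath of $\Gamma$ between its ends that avoids $p_j$ and $q_j$.
In the square and honeycomb lattices, the unit is itself such a subpath.
In the triangular lattice, Claim~\ref{claim:match} shows that the unit has the form $u,w,w',u'$, with $w,w'$ consecutive on $\Gamma'$.
The neighbors of $w$ and $w'$ on $\Gamma$ form a subpath containing $u$ and $u'$.
Any site strictly between $u$ and $u'$ on this subpath has no neighbor on $\Gamma'$ other than $w$ and $w'$, so it is unmatched.
But $p_j$ and $q_j$ are matched, because separators are not short.
\end{proof}

\begin{claim}\label{claim:inside}
Every item has a unit with an end in a window.
\end{claim}

\begin{proof}
Each item has at least $n^5$ units, so it suffices to show that only $O(n^4)$ ends of units lie outside the windows.
Call an end \defn{heavy} if it is next to a heavy run in the chain.
By Claim~\ref{claim:trap}, heavy ends lie outside the windows. No end of a unit is heavy.

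In the square and triangular lattices, the blocks have $\rho-2$ heavy ends and the wings have $2\tau-O(1)$.
Only $\rho+2\tau+O(n^4)$ ports lie outside the windows, so just $O(n^4)$ of them remain for other ends.

In the honeycomb lattice we count within one color class.
Call a site $(x,y)$ \defn{even} if $x+y$ is even; the lattice is bipartite with respect to this coloring.
There are $3k$ even ports: the $k$ downward ports of row $0$, and the two outermost sites of each of the rows $k,\dots,\tau$.
So at most $2k+O(n^4)$ even ports lie outside the windows.

Give each H of $\sigma$ its intended color: the color of its site in the definition of its wing or block.
This does not depend on the order of the blocks, because every block starts at an even $x$.
Every P run outside the wings, except the final letter, has odd length and joins two bottom terminals or two top terminals.
All bottom terminals have one color, and all top terminals have the other.
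Hence two Hs have the same intended color exactly when their positions in $\sigma$ have the same parity.
In our folding, the actual colors therefore either all agree with the intended colors or all disagree.
They agree, because the ends of separator $1$ lie at downward ports of row $0$.

It follows that all ends of units lie at even ports.
So do the $2k-O(1)$ heavy ends of the wings that are intended for rows $k,\dots,\tau$.
Again only $O(n^4)$ ports outside the windows remain for the ends of units.
\end{proof}

\begin{claim}\label{claim:capacity}
At most $MB+O(n^4)$ units have both ends in $W_j$.
\end{claim}

\begin{proof}
In the square and triangular lattices, each such unit uses two sites of $W_j$, and \eqref{eq:window} gives $|W_j|/2=MB+O(n^4)$.

In the honeycomb lattice, all but $O(n^4)$ such units occupy sites $(x,0),(x+1,0),(x+2,0)$ with $x$ even.
Suppose two of them start at $x$ and $x+4$.
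The site $(x+3,0)$ lies in $K$, so it holds an H, which has two neighbors in the chain.
But two of its three lattice neighbors are ends of these units, whose chain neighbors are elsewhere, a contradiction.
So the starting points are at least $6$ apart, and there are at most $|W_j|/6+1=MB+O(n^4)$ of them.
\end{proof}

We can now finish the proof of Theorem~\ref{th:perfect}.
By Claims~\ref{claim:trap} and~\ref{claim:inside}, we can assign each item to a window that contains the ends of all its $Ma_i$ units.
By Claim~\ref{claim:capacity}, the numbers $a_i$ assigned to one window sum to at most $B+O(n^4)/M<B+1$, and hence to at most $B$.
The total is $mB$, so each of the $m$ windows receives a sum of exactly $B$, and thus exactly three items.
This is a solution to the 3-Partition instance.
Claim~\ref{claim:yes} gives the other direction. \qed

\section{HP Optimal Folding in the Triangular and Honeycomb Lattices is NP-complete}

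It remains to translate perfect foldings into numbers of contacts.

\begin{theorem}\label{th:optimal}
HP optimal folding is NP-complete in the triangular lattice and in the honeycomb lattice.
\end{theorem}

\begin{proof}
We can count the contacts of a given folding in polynomial time, so the problem is in NP.
For hardness, take an instance of perfect HP folding.
Let $b$ be the number of pairs of consecutive Hs in its string, and let $\Delta\in\{6,3\}$ be the degree of the lattice.
A folding that places the Hs on a set $A$ has exactly
\[
\tfrac12\bigl(\Delta|K|-|\partial A|\bigr)-b
\]
H--H contacts.
By Lemma~\ref{lem:iso}, this number is at least $\frac12(\Delta|K|-|\partial K|)-b$ if and only if $A$ is the image of $K$
under a lattice symmetry.
So the string reaches this number of contacts if and only if it has a perfect folding, and Theorem~\ref{th:perfect} applies.
\end{proof}

Together with \cite{CGPPY}, this classifies HP folding in all regular lattices of the plane.
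We do not settle the three-dimensional face-centered cubic lattice.
There the boundary of a core is two-dimensional, so a taut subchain no longer divides it into bins.

\end{document}
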